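# A short proof of the L² trace estimates for harmonic functions on two overlapping disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho Corso, Hassan, Jha and Stamm estimated the norm, spectral radius and numerical radius of the harmonic Dirichlet-to-Dirichlet maps of two overlapping disks. We give a short, self-contained proof of their main theorem, including their explicit bound on the numerical radius. The upper bounds come from Young's inequality and one algebraic identity for the Poisson kernel of a strip. All lower bounds come from the exponentials $e^{\lambda x}$.

## 1. Introduction

### The theorem

Let $\Omega_1,\Omega_2$ be open disks whose boundaries cross at two points. Throughout, $\{j,k\}=\{1,2\}$. Put
$$\Gamma_j^{\rm int}=\partial\Omega_j\cap\Omega_k,\qquad \Gamma_j^{\rm ext}=\partial\Omega_j\setminus\Omega_k .$$
All $L^2$ spaces on arcs are complex and use arclength. For $g\in L^2(\partial\Omega_k)$, let $\gamma_jg$ be the restriction of the Poisson integral of $g$ to $\Gamma_j^{\rm int}$, extended by zero to $\partial\Omega_j$.

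Consider the triangle formed by the two centres and one crossing point. Let $\theta$ be its angle at the crossing point, and $\beta_j$ its angle at the centre of $\Omega_j$. Thus $\beta_j$ is half the aperture of $\Gamma_j^{\rm int}$, and $\beta_1+\beta_2+\theta=\pi$. Write
$$s=\sin(\theta/2),\qquad c=\cos(\theta/2),\qquad t=\theta/\pi .$$
Concavity of the sine gives $t<s$ and $1-t<c$. With $x_+=\max(x,0)$, define
$$\alpha=\frac{t^2+s^2\cos\theta}{s^2+t^2\cos\theta},\qquad S=\sqrt{s^2+\alpha_+t(1-t)},\qquad C=\sqrt{c^2+(\cos\theta)_+(1-t)^2},$$
$$M=\begin{pmatrix}s+S&c\\ C&0\end{pmatrix},\qquad f(\theta)=\tfrac12\|M\|,$$
where $\|M\|$ is the Euclidean operator norm. This $f$ is exactly the function in [1, Remark 2.7], as we check at the end of Section 5.

**Theorem** ([1, Theorem 2.6]).

**(i)** $1\le\|\gamma_j\|\le\sqrt2$. In fact, $\|\gamma_j\|^2\le 2-\theta/\pi$.

**(ii)** The spectral radius of $\gamma_k\gamma_j$ is $s^2=(1-\cos\theta)/2$. Every number in $(0,s^2)$ is an eigenvalue.

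**(iii)** There are $h^{\rm int}\in L^2(\Gamma_k^{\rm int})$ and $h^{\rm ext}\in L^2(\Gamma_k^{\rm ext})$ such that
$$\|\gamma_jg\|^2\le s^2\|P^\perp_{h^{\rm int}}g\|^2+|\langle h^{\rm int},g\rangle|^2\qquad\text{for all }g\in L^2(\Gamma_k^{\rm int}),$$
$$\|\gamma_jg\|^2\le c^2\|P^\perp_{h^{\rm ext}}g\|^2+|\langle h^{\rm ext},g\rangle|^2\qquad\text{for all }g\in L^2(\Gamma_k^{\rm ext}).$$
Here $g$ is extended by zero, and $P_h^\perp$ is the orthogonal projection onto $\{h\}^\perp$.

**(iv)** The numerical radius
$$w=\sup_{0\ne(u_1,u_2)\in L^2(\partial\Omega_1)\times L^2(\partial\Omega_2)}\frac{|\langle u_1,\gamma_1u_2\rangle+\langle u_2,\gamma_2u_1\rangle|}{\|u_1\|^2+\|u_2\|^2}$$
satisfies
$$\frac{1+s}{2}\le w\le f(\theta)<1 .$$
Moreover, $f(\theta)=(1+s)/2$ for $\theta\ge3\pi/4$.

### Previous work

The theorem is due to Carvalho Corso, Hassan, Jha and Stamm [1], who used it to prove convergence of the discrete ddCOSMO method on two disks. Theirs is the only proof I know. Ciaramella and Gander [3] had earlier obtained maximum-norm estimates. The later analyses of Reusken [6] and Ghosh [5] also work in the maximum norm.

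The proof in [1] occupies three sections and an appendix. It maps the disks to strips and identifies the dual trace spaces, by Fourier transform, with a Hardy space on a second strip, using [2]. The upper bounds use a residue formula and a reproducing kernel in that space. The lower bounds use a localization procedure involving the Hilbert transform. A general trace theorem supplies the initial boundedness of $\gamma_j$.

### What is new

The proof below needs no Hardy space, residue calculus, reproducing kernel, Hilbert transform or trace theorem.

1. The central estimate is isolated as one convolution inequality and proved by expanding a square (Section 3).
2. The eigenfunctions needed for (ii) also give every other lower bound, so no localization is required.
3. The bounds depending only on $\theta$ follow by comparing weights, with no optimization over configurations.
4. The function $f$ is recognized as half the norm of a $2\times2$ matrix. This gives a short proof that $f<1$, which the arXiv text of [1] states and plots but does not verify analytically.

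Several ideas are retained from [1]: strip coordinates, passing to adjoints, the exponential eigenfunctions, estimates with a rank-one remainder and a free parameter, the constant $\alpha$, and the reduction of (iv) to four block norms. The inequality of Section 3 is implicit, on the Fourier side, in the proof of [1, Theorem 5.6]. Its direct proof is the main simplification. No result of [1] is assumed.

## 2. Strip coordinates

The theorem is invariant under similarities. We may therefore take the crossing points to be $\pm1$, with $\Gamma_1^{\rm int}$ in the upper half-plane. Use the conformal coordinate
$$z=\tanh(\zeta/2),\qquad \zeta=x+iy,\quad |y|<\pi .$$
Since $e^\zeta=(1+z)/(1-z)$, the line at height $y$ corresponds to the circular arc from $-1$ to $1$ through $i\tan(y/2)$. This arc has half-aperture $|y|$ and arclength element
$$|dz|=\frac{dx}{2|\cosh(\zeta/2)|^2}=\frac{dx}{\cosh x+\cos y}.$$

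Thus $\Omega_1$ is the strip $\beta_1-\pi<y<\beta_1$, with $\Gamma_1^{\rm int}$ at height $\beta_1$. Likewise, $\Omega_2$ is the strip $-\beta_2<y<\pi-\beta_2$, with $\Gamma_2^{\rm int}$ at height $-\beta_2$. Regarding functions on arcs as functions of $x\in\mathbb R$, we have
$$L^2(\Gamma_j^{\rm int})=L^2\Big(\frac{dx}{\cosh x+\cos\beta_j}\Big),\qquad L^2(\Gamma_j^{\rm ext})=L^2\Big(\frac{dx}{\cosh x-\cos\beta_j}\Big).\tag{1}$$

In a strip of width $\pi$, the Poisson kernel for an edge at distance $\varphi\in(0,\pi)$ is
$$p_\varphi(x)=\frac1{2\pi}\,\frac{\sin\varphi}{\cosh x-\cos\varphi}.$$
This is the half-plane kernel in logarithmic coordinates; see also [7].

The line $\Gamma_j^{\rm int}$ is at distance $\pi-\theta$ from $\Gamma_k^{\rm int}$ and at distance $\theta$ from $\Gamma_k^{\rm ext}$. Write $g=(g^{\rm int},g^{\rm ext})\in L^2(\partial\Omega_k)$. The Poisson integral converges absolutely at interior points, so conformal invariance of harmonic measure gives
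$$\gamma_jg=p_{\pi-\theta}*g^{\rm int}+p_\theta*g^{\rm ext}=:I_jg^{\rm int}+E_jg^{\rm ext}\qquad\text{on }\Gamma_j^{\rm int}.\tag{2}$$

We need one classical integral:
$$m_\varphi(\lambda):=\int_{\mathbb R}p_\varphi(x)e^{\lambda x}\,dx=\frac{\sin\lambda(\pi-\varphi)}{\sin\lambda\pi},\qquad|\operatorname{Re}\lambda|<1.\tag{3}$$
For imaginary $\lambda$, this is the Poisson formula at $i\varphi$ for the bounded harmonic function $e^{\lambda x}\sin\lambda(\pi-y)$ on $0<y<\pi$. Both sides are analytic in $\lambda$, so the general case follows. In particular,
$$m_\varphi(0)=1-\varphi/\pi,\qquad m_\varphi(\pm\tfrac12)=\cos(\varphi/2).\tag{4}$$

## 3. A convolution inequality

Let $\|\cdot\|_2$ and $(\cdot,\cdot)$ denote the norm and inner product of unweighted $L^2(\mathbb R)$. For real $r$, put
$$N_r(\psi)=\int_{\mathbb R}(\cosh x+r)\,|\psi(x)|^2\,dx .$$
This is affine and nondecreasing in $r$. If $N_0(\psi)<\infty$, then $\psi\in L^1\cap L^2$.

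**Lemma.** *If $0<\varphi<\pi$, $-1\le r\le1$ and $N_0(\psi)<\infty$, then*
$$N_{r\cos\varphi}(p_\varphi*\psi)\le\cos^2(\varphi/2)\,N_r(\psi)-r\kappa\Big|\int\psi\Big|^2,\qquad \kappa=\frac{\sin\varphi}{2\pi}\Big(1-\frac\varphi\pi\Big).$$

*Proof.* Write $p=p_\varphi$ and $u=p*\psi$. For any function $v$, write $v^\pm=e^{\pm x/2}v$. Multiplication by an exponential distributes over convolution, so $u^\pm=p^\pm*\psi^\pm$.

Since $p$ is real and even, the convolutions with $p^+$ and $p^-$ are adjoint operators on $L^2(\mathbb R)$. They also commute. Hence the two expressions
$$Q(v_1,v_2):=(p^+*v_1,\,p^+*v_2)=(p^-*v_1,\,p^-*v_2)$$
agree. By Young's inequality and (4),
$$Q(v,v)\le\cos^2(\varphi/2)\,\|v\|_2^2.\tag{5}$$

We apply this to $v=\psi^+\pm\psi^-$, for which $\|v\|_2^2=2N_{\pm1}(\psi)$. The diagonal terms sum to
$$Q(\psi^+,\psi^+)+Q(\psi^-,\psi^-)=\|u^+\|_2^2+\|u^-\|_2^2=2N_0(u).$$
The cross terms are
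$$Q(\psi^\pm,\psi^\mp)=(u^\pm,\,p^\pm*\psi^\mp)=\int u\;\overline{(e^{\pm x}p)*\psi}.$$
The definition of $p$ says that
$$e^xp+e^{-x}p=2p\cos\varphi+\frac{\sin\varphi}{\pi}.$$
Since $\int u=(1-\varphi/\pi)\int\psi$, the two cross terms therefore sum to $2\cos\varphi\,\|u\|_2^2+2\kappa|\int\psi|^2$. So (5) reads
$$N_{\pm\cos\varphi}(u)\pm\kappa\Big|\int\psi\Big|^2\le\cos^2(\varphi/2)\,N_{\pm1}(\psi).$$
This is the lemma for $r=\pm1$. Both sides of the lemma are affine in $r$, so it holds on $[-1,1]$. ∎

The norm dual to $N_0^{1/2}$ is $\|g\|_\circ=(\int|g|^2\,dx/\cosh x)^{1/2}$. Since $p_\varphi$ is even and positive, the case $r=0$ gives, by Tonelli's theorem and duality,
$$\|p_\varphi*g\|_\circ\le\cos(\varphi/2)\,\|g\|_\circ.\tag{6}$$
All four norms in (1) are equivalent to $\|\cdot\|_\circ$. In particular, $I_j$, $E_j$ and $\gamma_j$ are bounded.

## 4. The interior and exterior blocks

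Fix $j$ and put $a=\cos\beta_k$, $b=\cos\beta_j$. From $\beta_j+\beta_k+\theta=\pi$ we get
$$a+b\cos\theta=\sin\beta_j\sin\theta>0,\qquad b>-\cos\theta.\tag{7}$$
The arc $\Gamma_j^{\rm int}$ has length $2\beta_j/\sin\beta_j$. This is at most $2(\pi-\theta)/\sin\theta$, because $x/\sin x$ increases on $(0,\pi)$. By Cauchy–Schwarz, every $v\in L^2(\Gamma_j^{\rm int})$ therefore satisfies
$$\mu(v):=\frac{\sin\theta}{2\pi}\Big|\int_{\Gamma_j^{\rm int}}v\,|dz|\Big|^2\le(1-t)\|v\|^2.\tag{8}$$

**Proposition.** *For all $v\in L^2(\Gamma_j^{\rm int})$,*
$$\|E_j^*v\|^2\le c^2\|v\|^2-b(1-t)\mu(v),\qquad \|I_j^*v\|^2\le s^2\|v\|^2+\alpha t\,\mu(v).\tag{9}$$
*Consequently $\|E_j\|\le C$ and $\|I_j\|\le S$. If $\beta_j\le\beta_k$, then $\|E_j\|\le c$ and $\|I_j\|\le s$.*

*Proof.* Put $\psi=v/(\cosh x+b)$ and $u=p_{\pi-\theta}*\psi$. Then $\int\psi\,dx=\int v\,|dz|$. By (1), (2) and the evenness of the kernels,
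$$E_j^*v=(\cosh x-a)(p_\theta*\psi),\qquad I_j^*v=(\cosh x+a)\,u .$$
Hence
$$\|v\|^2=N_b(\psi),\qquad\|E_j^*v\|^2=N_{-a}(p_\theta*\psi),\qquad\|I_j^*v\|^2=N_a(u).$$

*Exterior block.* By (7), $-a\le b\cos\theta$. So the lemma with $\varphi=\theta$ and $r=b$ gives the first inequality in (9).

*Interior block.* We have $|\alpha|<1$, since
$$1\pm\alpha=\frac{(s^2\pm t^2)(1\pm\cos\theta)}{s^2+t^2\cos\theta}>0.$$
The lemma with $\varphi=\pi-\theta$ and $r=-\alpha$ gives
$$N_{\alpha\cos\theta}(u)\le s^2N_{-\alpha}(\psi)+\alpha t\,\mu(v).$$
Young's inequality and (4) give $\|u\|_2\le t\|\psi\|_2$. The definition of $\alpha$ is equivalent to $t^2(1-\alpha\cos\theta)=s^2(\alpha-\cos\theta)$, so
$$(1-\alpha\cos\theta)\|u\|_2^2\le s^2(\alpha-\cos\theta)\|\psi\|_2^2 .$$
Adding the last two displays yields
$$N_1(u)\le s^2N_{-\cos\theta}(\psi)+\alpha t\,\mu(v).$$
Since $a\le1$ and $-\cos\theta\le b$, the second inequality in (9) follows.

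*Norms.* The bounds $C$ and $S$ follow from (8), (9) and $-b\le\cos\theta$. If $\beta_j\le\beta_k$, then $b\ge a$ and $b>0$. In this case (9) gives $\|E_j\|\le c$, and the lemma with $r=0$ gives
$$N_a(u)\le N_0(u)+b\|u\|_2^2\le s^2N_0(\psi)+bt^2\|\psi\|_2^2\le s^2N_b(\psi).$$
Thus $\|I_j\|\le s$. ∎

## 5. Proof of the theorem

For $|\operatorname{Re}\lambda|<\frac12$, the function
$$e_\lambda(x)=(\tfrac12-\operatorname{Re}\lambda)^{1/2}\,e^{\lambda x}$$
belongs to all four spaces in (1). By (3),
$$I_je_\lambda=m_{\pi-\theta}(\lambda)\,e_\lambda,\qquad E_je_\lambda=m_\theta(\lambda)\,e_\lambda.\tag{10}$$
As $\lambda\uparrow\frac12$, these two multipliers tend to $s$ and $c$. Also, $\|e_\lambda\|\to1$ on each of the four arcs. Indeed, each weight in (1) equals $2e^{-|x|}+O(e^{-2|x|})$, so $e^{2\lambda x}$ has weighted integral $(\frac12-\lambda)^{-1}+O(1)$.

### Part (i)

By the proposition,
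$$\|\gamma_j\|^2\le\|I_j\|^2+\|E_j\|^2\le S^2+C^2\le1+t(1-t)+(1-t)^2=2-t.$$
For the lower bound, take $g=(se_\lambda,ce_\lambda)$ and let $\lambda\uparrow\frac12$. Then $\|g\|\to1$ and $\|\gamma_jg\|\to s^2+c^2=1$.

### Part (ii)

The outputs of $\gamma_1$ and $\gamma_2$ vanish on the exterior arcs. Hence $(\gamma_k\gamma_j)^n$ is $\gamma_j$ followed by $2n-1$ convolutions with $p_{\pi-\theta}$. By (6) and the equivalence of norms,
$$\|(\gamma_k\gamma_j)^n\|\le Ks^{2n-1}$$
with $K$ independent of $n$. So the spectral radius is at most $s^2$.

By (10), $(e_\lambda,0)$ is an eigenfunction with eigenvalue $(\sin\lambda\theta/\sin\lambda\pi)^2$. Move $\lambda$ along the imaginary axis from $i\infty$ to $0$, and then along the real axis towards $\frac12$. On this path the eigenvalue is real and continuous, with limits $0$ and $s^2$ at the two ends. It therefore takes every value in $(0,s^2)$, and the spectral radius equals $s^2$.

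### Part (iii)

Let $(T,\nu)$ be $(I_j,s)$ or $(E_j,c)$. By (9), $\|T^*v\|\le\nu\|v\|$ whenever $v$ has mean zero. If $Tg$ has mean zero, it follows that
$$\|Tg\|^2=\langle g,T^*Tg\rangle\le\nu\|g\|\|Tg\|,$$
and so $\|Tg\|\le\nu\|g\|$.

Let $V$ be the spectral subspace of $T^*T$ for $(\nu^2,\infty)$. Every nonzero $g\in V$ has $\|Tg\|>\nu\|g\|$. Thus the functional $g\mapsto\int Tg\,|dz|$ is injective on $V$, and $\dim V\le1$.

If $V=\{0\}$, take $h=0$. Otherwise $V$ is spanned by a unit eigenvector $g_0$ of $T^*T$, and we take $h=\|Tg_0\|\,g_0$. In both cases, splitting $g$ along $V^\perp\oplus V$ gives
$$\|Tg\|^2\le\nu^2\|P_h^\perp g\|^2+|\langle h,g\rangle|^2 .$$

### Part (iv)

*Lower bound.* Take both $u_1$ and $u_2$ to be $((1+s)e_\lambda,\,ce_\lambda)$, and let $\lambda\uparrow\frac12$. The quotient defining $w$ tends to
$$\frac{(1+s)\big(s(1+s)+c^2\big)}{(1+s)^2+c^2}=\frac{1+s}2 .$$

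*Upper bound.* By symmetry assume $\beta_1\le\beta_2$. Put $\xi_j=\|u_j^{\rm int}\|$ and $\eta_j=\|u_j^{\rm ext}\|$. By the proposition, the numerator in $w$ is at most
$$\xi_1(s\xi_2+c\eta_2)+\xi_2(S\xi_1+C\eta_1)=(\xi_1,\eta_1)\,M\binom{\xi_2}{\eta_2}\le\|M\|\,\|u_1\|\|u_2\|.$$
Hence $w\le\frac12\|M\|=f(\theta)$.

*The value of $f$ for $\theta\ge3\pi/4$.* On $[3\pi/4,\pi]$, the functions $s^2=(1-\cos\theta)/2$ and $-\cos\theta$ are positive and concave, and hence so is their geometric mean. This mean is at least $t$ at both endpoints: it equals $\frac12\sqrt{1+\sqrt2}>\frac34$ at $3\pi/4$, and $1$ at $\pi$. Since $t$ is linear in $\theta$, we get $t^2\le-s^2\cos\theta$ on the whole interval.

Thus $\alpha\le0$, $S=s$ and $C=c$. The matrix $M$ is then symmetric with eigenvalues $s\pm1$, so $f(\theta)=(1+s)/2<1$.

*The bound $f<1$ for $\theta\le3\pi/4$.* Since $t/s$ increases with $\theta$,
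$$\frac{t^2}{s^2}\le\frac{9/16}{\sin^2(3\pi/8)}<\frac34 .$$
Therefore $t^2(1-\cos\theta-\cos^2\theta)\le\frac54t^2\le s^2$, which rearranges to $\alpha\le1+\cos\theta=2c^2$. As $t(1-t)\le\frac14$, this gives $S^2\le s^2+c^2/2$. Also $C^2<2c^2$, because $1-t<c$. Bounding $\|M\|^2$ by the sum of the squares of its entries, we get
$$4f(\theta)^2\le(s+S)^2+c^2+C^2\le2s^2+2S^2+c^2+C^2<4s^2+4c^2=4 .$$
This completes the proof of the theorem. ∎

**Agreement with the formula in [1].** The bound in [1, Remark 2.7] is
$$\tfrac12\Big(1+s^2+g(\theta)+\sqrt{4s^2+h(\theta)}\Big)^{1/2},$$
where, in our notation,
$$g(\theta)=\tfrac12(S^2+C^2-1)-s^2+sS,\qquad h(\theta)=g(\theta)^2+2g(\theta)(1+s^2)-c^2(C^2-c^2).$$
Put $\tau=\frac12\operatorname{tr}(M^{\mathsf T}M)$. Expanding gives $\tau=1+s^2+g(\theta)$ and $\tau^2-(\det M)^2=4s^2+h(\theta)$. Since $\|M\|^2=\tau+\sqrt{\tau^2-(\det M)^2}$, their bound equals $\frac12\|M\|$.

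## 6. Complements

This section is not needed for the theorem. It shows that the further refinements listed in [1, Remark 2.7] also follow quickly.

**(a) Sharp cases.** By (10), we always have $\|I_j\|\ge s$ and $\|E_j\|\ge c$. By the proposition, equality holds if $\theta\ge3\pi/4$ or $\beta_j\le\beta_k$, and then $h^{\rm int}=h^{\rm ext}=0$. For disks of equal radius this applies to both values of $j$, so $w=(1+s)/2$ for every $\theta$.

**(b) The finer norm bound** [1, Theorem 5.4]. We show that
$$\|\gamma_j\|^2\le1+(-\cot\beta_j)_+\,\frac{\beta_j\sin\theta}{\pi}.$$
In particular, $\|\gamma_j\|=1$ when $\beta_j\le\pi/2$.

Use the notation of Section 4 and put $D=\|p_\theta*\psi\|_2^2-\|p_{\pi-\theta}*\psi\|_2^2$. Adding the lemma for $\theta$ and for $\pi-\theta$, with the same $r$, gives
$$\|\gamma_j^*v\|^2\le N_r(\psi)-r\mu(v)-(a+r\cos\theta)D .$$
By (3) and Plancherel's theorem, $D$ is the quadratic form of the Fourier multiplier $\sinh((\pi-2\theta)\xi)/\sinh(\pi\xi)$. This multiplier lies between $0$ and $1-2t$, hence between $0$ and $\cos\theta$.

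If $b<0$, then $\theta<\pi/2$ and $D\ge0$. Take $r=b$, and use (7) together with $\mu(v)\le\frac{\beta_j\sin\theta}{\pi\sin\beta_j}\|v\|^2$.

If $b\ge0$, take $r=0$. By (7) with $j$ and $k$ exchanged, $-a\cos\theta\le b$. Hence $-aD\le b\|\psi\|_2^2$, and $\|\gamma_j^*v\|^2\le N_b(\psi)=\|v\|^2$.

**(c) The norm can exceed 1.** This is proved by contradiction in [1, Theorem 5.4]. Here is an explicit example. For large $R$, take
$$\Omega_1=\{|z-iR|<R\},\qquad\Omega_2=\{|z-i(1-1/R)|<1\},\qquad U(z)=\operatorname{Re}\frac{i}{z+i}.$$
In the upper half-plane, $U$ is harmonic and $U^2\le(1+|z|^2)^{-1}$. As $R\to\infty$, dominated convergence gives
$$\int_{\partial\Omega_1}U^2\,|dz|\to\int_{\mathbb R}\frac{dx}{(1+x^2)^2}=\frac\pi2,$$
$$\int_{\Gamma_2^{\rm int}}U^2\,|dz|\to\int_0^{2\pi}\Big(\operatorname{Re}\frac1{2+e^{i\omega}}\Big)^2d\omega=2\pi\Big(\frac14+\frac12\sum_{n\ge1}4^{-n-1}\Big)=\frac{7\pi}{12}.$$
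Hence $\liminf_{R\to\infty}\|\gamma_2\|^2\ge7/6$.

**(d) The full spectrum** [1, Theorem 5.5]. The spectrum of $\gamma_k\gamma_j$ is the closure of the set of eigenvalues $m_{\pi-\theta}(\lambda)^2$, $|\operatorname{Re}\lambda|<\frac12$, found in (ii).

To see this, note that $\gamma_k\gamma_j$ is block triangular. Its diagonal blocks are $0$ and convolution with $q=p_{\pi-\theta}*p_{\pi-\theta}$. The kernel $q$ lies in the convolution algebra $L^1(e^{|x|/2}dx)$. This algebra acts boundedly for $\|\cdot\|_\circ$, since translation by $y$ has norm at most $e^{|y|/2}$. Its characters are exactly the maps $F\mapsto\int F(x)e^{\lambda x}dx$ with $|\operatorname{Re}\lambda|\le\frac12$ [4, §18]. By Gelfand theory, the spectrum is therefore contained in $\{0\}\cup\{m_{\pi-\theta}(\lambda)^2:|\operatorname{Re}\lambda|\le\frac12\}$, which is the stated closure.
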